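\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\al{\alpha}
\def\ga{\gamma}
\def\om{\omega}
\def\Om{\Omega}

\title[Growth of random Grigorchuk groups]{A short proof of the growth bound \\ for random Grigorchuk groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benli, Grigorchuk and Vorobets proved that, with respect to any ergodic shift-invariant measure, almost every Grigorchuk $p$-group grows no faster than $e^{n^\al}$ for some $\al<1$. We give a short proof for all primes $p$. It consists of one inequality for word lengths with weights $1$ and $2$, one count of strings, and one application of Birkhoff's theorem. For the uniform Bernoulli measure with $p=2$ it gives the exponent $0.904$ in place of $0.999$.
\end{abstract}

\maketitle

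\section{Introduction}

A family of groups indexed by infinite sequences becomes a model of a random group once the sequence is chosen at random. For the groups $G_\om$ of intermediate growth constructed by Grigorchuk \cite{Gri84,Gri85}, this model was studied by Benli, Grigorchuk and Vorobets \cite{BGV14}. Their main theorem bounds the growth of $G_\om$ almost surely by $e^{n^\al}$ with $\al<1$. The purpose of this note is to simplify its proof.

Upper bounds for these groups rest on an idea of Grigorchuk: the sections of an element at a suitable level of the tree are, taken together, shorter than the element. Bartholdi \cite{Bar98} sharpened the method by assigning weights to the generators. Bounds for wider classes of sequences were found by Muchnik and Pak \cite{MP01} and by Bartholdi and \v{S}uni\'k \cite{BS01}. For $p=2$, Bartholdi and Erschler \cite{BE14} handled general sequences with weights that change from level to level under a dynamical system on a simplex. Erschler and Zheng \cite{EZ20} showed that the resulting exponents are sharp for many sequences. There are also more recent criteria, for groups with linearly repetitive Schreier graphs \cite{BNZ22} and for contracting self-similar groups \cite{Nek26}.

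The difficulty with a random sequence is that one may have to descend arbitrarily many levels before the next shortening occurs. The proof in \cite{BGV14} turns each shortening into a recursive inequality between growth functions, iterates it while tracking the accumulated constants, and interpolates between the radii reached in this way. The interpolation requires a regularity condition on the waiting times, which is verified by a superadditive ergodic argument. We iterate only the inequality between lengths, in a form that has no error term, and count group elements once, at the end. The recursion, the regularity condition and the superadditive argument are then not needed. The length inequality itself is reduced to a check on a single generator.

\section{Statement of main results}

Fix a prime $p$. Let $\Om_p=\{0,1,\dots,p\}^{\mathbb N}$, and let $\tau$ be the shift, $\tau(\om_1\om_2\ldots)=\om_2\om_3\ldots$. Call a finite sequence \emph{complete} if each of the symbols $0,1,\dots,p$ occurs in it. Let $\Om_{p,\infty}$ consist of those $\om\in\Om_p$ in which every symbol occurs infinitely often. The group $G_\om$, its growth function $\ga_\om$ and the relation $\preceq$ are defined in Section~\ref{prelim}.

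The following is \cite[Theorem 1]{BGV14}, where part b) has the constant $0.999$.

\begin{thm}\label{main}
Let $\mu$ be a $\tau$-invariant ergodic Borel probability measure on $\Om_p$.
\begin{itemize}
\item[a)] If $\mu(\Om_{p,\infty})=1$, then for some $\al=\al(\mu,p)<1$ the bound $\ga_\om(n)\preceq e^{n^\al}$ holds $\mu$-almost surely.
\item[b)] For the uniform Bernoulli measure on $\Om_2$ this is true with $\al=0.904$.
\end{itemize}
\end{thm}

We derive it from an estimate for individual sequences. Given $\om\in\Om_{p,\infty}$, put $t_0=0$ and let $t_m=t_m(\om)$ be the least $t$ for which $\om_{t_{m-1}+1}\ldots\om_t$ is complete. For $C>0$ put
\[
\al(C)=\frac{C\log p}{C\log p+\log(3/2)}<1 .
\]

\begin{thm}\label{det}
For every $\om\in\Om_{p,\infty}$ and all integers $m,n\ge0$,
\begin{equation}\label{bound}
\ga_\om(n)\le (p^2+p-1)^{(2/3)^m n+3p^{t_m}} .
\end{equation}
If $t_m\le Cm$ for all large $m$, then $\ga_\om(n)\preceq e^{n^{\al(C)}}$.
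\end{thm}

This strengthens \cite[Theorem 2]{BGV14}, which also assumes that eventually $t_{m+1}-t_m\le\epsilon t_m$ for a small $\epsilon$ depending on $C$. The only results we use without proof are Birkhoff's ergodic theorem and the strong law of large numbers.

\section{Preliminaries}\label{prelim}

\subsection*{Definition of the groups}
Let $X=\{0,\dots,p-1\}$, and regard the set $X^*$ of finite words over $X$ as a rooted tree. The \emph{section} of a tree automorphism $g$ at a vertex $v$ is the automorphism $g_v$ defined by $g(vu)=g(v)g_v(u)$. Thus
\begin{equation}\label{sect}
g_{vu}=(g_v)_u,\qquad (gh)_v=g_{h(v)}h_v .
\end{equation}
We write $e$ for the identity. Let $a$ be the automorphism that adds $1$ modulo $p$ to the first entry of a word, and put $A=\langle a\rangle$. The sections of elements of $A$ at the first level are trivial.

Let $B=\langle b,c\rangle\cong(\mathbb Z/p\mathbb Z)^2$. Let $\pi_0,\dots,\pi_p\colon B\to A$ be the $p+1$ homomorphisms
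\[
b^jc^k\mapsto a^{j+ik}\quad(0\le i<p),\qquad b^jc^k\mapsto a^k .
\]
The order in which they are numbered plays no role. Their kernels are all the $p+1$ subgroups of order $p$ in $B$, so
\begin{equation}\label{cover}
\ker\pi_0\cup\dots\cup\ker\pi_p=B .
\end{equation}
For $s\in B$ and $\om\in\Om_p$, the automorphism $s^\om$ is defined recursively. It fixes the first level, its section at $0$ is $\pi_{\om_1}(s)$, its section at $p-1$ is $s^{\tau\om}$, and its other first level sections are trivial. The map $s\mapsto s^\om$ is a homomorphism, and
\[
G_\om=\langle a,b^\om,c^\om\rangle .
\]
By \eqref{sect}, the sections of an element of $G_\om$ at level $k$ lie in $G_{\tau^k\om}$. (In \cite{BGV14} the groups of eventually constant sequences are modified. Those sequences lie outside $\Om_{p,\infty}$.)

\subsection*{Lengths and growth functions}
By a \emph{letter} we mean a nontrivial element of $A$ or of $B$. In $G_\om$ a letter $s\in B$ stands for $s^\om$. Let $|g|$ be the least number of letters in a word representing $g\in G_\om$, and let $\ga_\om(n)$ be the number of $g\in G_\om$ with $|g|\le n$. The relation $f_1\preceq f_2$ means that $f_1(n)\le f_2(Dn)$ for some constant $D$ and all $n\ge1$. Upper bounds in this sense do not depend on the finite generating set.

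Given a subset $K\subseteq B$, assign weight $2$ to the letters in $K$ and weight $1$ to all other letters, including those of $A$. Let $|g|_K$ be the least total weight of a word representing $g$. Then $|gh|_K\le|g|_K+|h|_K$ and $|g|_\varnothing=|g|$.

Two adjacent letters from $A$, or two from $B$, can be replaced by their product, which is a letter or is trivial. Since $2\le1+1$, this does not increase the weight. Hence $|g|_K$ is attained on an \emph{alternating} word. In such a word the numbers of letters from $A$ and from $B$ differ by at most one.

\section{Proof of Theorem \ref{main}}

We descend the tree one level at a time, raising the weight of a letter from $1$ to $2$ as soon as it falls into a kernel. The first lemma shows that this costs nothing.

\begin{lem}\label{step}
Let $K\subseteq B$ and $K'=K\cup\ker\pi_{\om_1}$. Then for all $g\in G_\om$,
\[
\sum_{x\in X}\bigl(|g_x|_{K'}-1\bigr)\le|g|_K-1 .
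\]
\end{lem}

\begin{proof}
Represent $g$ by an alternating word of $K$-weight $|g|_K$, with $N_A$ letters from $A$ and $N_B$ letters from $B$. By \eqref{sect}, each $g_x$ is a product of first level sections of these letters. As $x$ runs over $X$, each section of each letter is used exactly once. We compare the $K$-weight of a letter $s$ with the total $K'$-weight of its sections.
\begin{itemize}
\item If $s\in A$, the sections are trivial. The weight drops by $1$.
\item If $s\in B\setminus\ker\pi_{\om_1}$, we get the letter $s$, with unchanged weight, and one letter of $A$. The weight rises by $1$.
\item If $s\in\ker\pi_{\om_1}$, we get only the letter $s$, with weight $2$. The weight rises by at most $1$.
\end{itemize}
Therefore $\sum_x|g_x|_{K'}\le|g|_K-N_A+N_B\le|g|_K+1$. Now subtract $|X|=p\ge2$.
\end{proof}

\begin{lem}\label{block}
If $\om_1\ldots\om_q$ is complete, then for all $g\in G_\om$,
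\[
\sum_{v\in X^q}\bigl(|g_v|-1\bigr)\le\tfrac23\bigl(|g|-1\bigr).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{step} at $q$ successive levels, starting from $K=\varnothing$. By \eqref{cover} we end with $K=B$, so $\sum_{v\in X^q}(|g_v|_B-1)\le|g|-1$. An alternating word for $g_v$ has $N\ge|g_v|$ letters, at least $(N-1)/2$ of which are from $B$. Hence $|g_v|_B-1\ge\frac32(|g_v|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Let $g\in G_\om$ with $|g|\le n$, and put $t=t_m$. Applying Lemma~\ref{block} $m$ times gives $\sum_{v\in X^t}(|g_v|-1)\le(2/3)^m(|g|-1)$, so
\[
\sum_{v\in X^t}|g_v|\le(2/3)^mn+p^t .
\]
We encode $g$ by a string over the alphabet $A\cup B$, which has $p^2+p-1$ symbols including $e$. The vertices are taken in a fixed order. First, for each of the fewer than $p^t$ vertices $u$ of levels $0,\dots,t-1$, write the element of $A$ that acts on $X$ as $g_u$ does. This records the action of $g$ on $X^t$. Then, for each $v\in X^t$, write a shortest word for $g_v$, followed by $e$ as a separator. The string determines $g$, and its length is at most $L=\lfloor(2/3)^mn+3p^t\rfloor$. Padding it with copies of $e$ to length exactly $L$, we obtain \eqref{bound}.

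Now suppose that $t_m\le Cm$ for large $m$. Put $\lambda=\frac32p^C$, so that $\lambda^{\al(C)}=p^C$. Given a large $n$, choose $m$ with $n\le\lambda^m<\lambda n$. Then both $(2/3)^mn$ and $p^{t_m}$ are at most $p^{Cm}\le(\lambda n)^{\al(C)}$. By \eqref{bound}, $\log\ga_\om(n)=O(n^{\al(C)})$, that is, $\ga_\om(n)\preceq e^{n^{\al(C)}}$.
\end{proof}

It remains to check that almost surely $t_m$ grows at most linearly.

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $E_r$ be the set of $\om$ for which $\om_1\ldots\om_r$ is complete. These sets cover $\Om_{p,\infty}$, so we can fix $r$ with $\mu(E_r)>0$. Let $\om\in\Om_{p,\infty}$. If $t_{i-1}\le j<t_i$ and $\tau^j\om\in E_r$, then $t_i\le j+r$ by the minimality of $t_i$. Each $i$ therefore accounts for at most $r$ such $j$, and
\[
\frac1{t_m}\,\#\{\,0\le j<t_m : \tau^j\om\in E_r\,\}\le\frac{rm}{t_m}.
\]
By Birkhoff's theorem the left side tends to $\mu(E_r)$ almost surely. Thus $\limsup t_m/m\le r/\mu(E_r)$ almost surely, and Theorem~\ref{det} applies with any fixed $C>r/\mu(E_r)$.

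b) Here the symbols $\om_j$ are independent and uniform on $\{0,1,2\}$, so the differences $t_m-t_{m-1}$ are independent copies of the time needed to see all three symbols. The mean waiting times for the first, second and third new symbol are $1$, $\frac32$ and $3$. By the strong law of large numbers, $t_m/m\to\frac{11}2$ almost surely. Since
\[
\al(11/2)=\frac{\log2048}{\log4608}=0.9038\ldots<0.904,
\]
it suffices to apply Theorem~\ref{det} with $C$ slightly larger than $\frac{11}2$.
\end{proof}

\section{Concluding Remarks}

Lemma~\ref{block} is a form of Grigorchuk's shortening lemma \cite{Gri84,Gri85}. Versions with an additive error are \cite[Lemma 5.2]{BS01}, with ratio $3/4$, and \cite[Lemma 5]{BGV14}, with ratio $5/6$. The ratio $2/3$ also appears in \cite{BS01}, in the case when three kernels cover $B$, as they do for $p=2$. Weights that allow alternating minimal words come from \cite{Bar98}, and weights depending on the level from \cite{BS01,BE14}. Lemma~\ref{step} is an instance of that method in which the weights are chosen for convenience, and we do not claim that $0.904$ is optimal. The times $t_m$ are those of \cite{BGV14}, and the quantity $|g|-1$ is used there, in the proof of Lemma 2, to bound a single section. Counting elements through a labelled finite tree is also standard, see \cite{Bar98,BS01}. The simplification comes from the choice of the weights $1$ and $2$, and from cutting the tree at a single level chosen in terms of $n$.

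Letting first $n$ and then $m$ tend to infinity in \eqref{bound} gives $\frac1n\log\ga_\om(n)\to0$. So the same inequality contains Grigorchuk's theorem that $G_\om$ has subexponential growth for every $\om\in\Om_{p,\infty}$.

The $k$-generated groups $M_\om$ of \cite[Theorem 1$'$]{BGV14} have finite index subgroups that embed in finite direct powers of $G_\om$. They therefore inherit the bounds of Theorem~\ref{main} with the same exponents. The result of \cite{BGV14} on oscillating growth of generic groups is a separate Baire category argument, which we have not treated here.

\end{document}
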